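\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Rb}{\mathbb R}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\ww}{\boldsymbol w}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\yy}{\boldsymbol y}
\newcommand{\zz}{\boldsymbol z}
\newcommand{\qq}{\boldsymbol q}
\newcommand{\dd}{\boldsymbol d}
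\newcommand{\pp}{\boldsymbol p}
\newcommand{\UU}{\boldsymbol U}
\newcommand{\XX}{\boldsymbol X}
\newcommand{\WW}{\boldsymbol W}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\wto}{\rightsquigarrow}

\begin{document}

\title{A short proof of the oracle property of sparse M-estimators in semi-parametric copula models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the oracle property obtained by Fermanian and Poignard for penalized M-estimators computed from pseudo-observations. The dimension is arbitrary, the data may be dependent and tied, and the loss may be unbounded. The proof rests on one deterministic inequality: above the scale $1/n$, the H\"older constant of the empirical copula process is at most a fixed multiple of that of the ordinary empirical process. This inequality and Fubini's theorem replace the theory of weighted empirical copula processes and the multivariate integration by parts formula on which the original proof relies. The original assumption on the weighted marginal empirical and quantile processes turns out to be superfluous.
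\end{abstract}

\section{Introduction}

This paper is concerned with the estimation of a sparse copula parameter when the margins are only known to be continuous. The data are replaced by their normalized ranks, the pseudo-observations, and a penalty in the style of~\cite{FanLi} is added to the loss. The main obstacle to an asymptotic theory is that the derivatives of common losses, such as minus the Gaussian copula log-density, are unbounded near the boundary of $[0,1]^d$.

For independent data and without a penalty, this obstacle was handled in~\cite{GGR,Tsu} through the theory of rank statistics with smooth scores that goes back to~\cite{RSZ}. Another line of work writes a rank statistic as an integral of the empirical copula process. In~\cite{RWZ}, this is done in every dimension for scores of bounded Hardy--Krause variation, which are necessarily bounded. In~\cite{BBV}, the empirical copula process of a time series is shown to converge in a weighted supremum norm, which gives access to unbounded bivariate scores. The later weighted results of~\cite{BS} build on that theorem, while the linearizations of~\cite{Stute,Segers,BP} are unweighted and concern independent data.

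Fermanian and Poignard~\cite{FP} combined these tools to prove the oracle property with pseudo-observations in any dimension (their Theorem 3.2). Their proof, the only one we know, has three layers. It imports Theorem 4.5 and Lemmas 4.9 and 4.10 of~\cite{BBV}. It applies the integration by parts formula of~\cite{RWZ} on a box and controls the terms attached to its $3^d$ faces. It then follows~\cite{FanLi}, with separate expansions for consistency, sparsity and normality.

We shorten each layer. First, we prove from scratch that the empirical copula process inherits the H\"older constant of the empirical process, sample by sample (Theorem~\ref{th_holder}). We are not aware of an earlier statement of this inequality. The weight of~\cite{BBV} is a power of the distance to the set on which all copulas agree, so weighted bounds follow at once. Second, we freeze the score outside a box. It then becomes a signed mixture of indicators of orthants, and Fubini's theorem leaves no boundary terms to estimate. Third, one local convexity bound gives the rate, the support and the uniqueness of the estimator. Apart from the definition of Lebesgue--Stieltjes measures, the only results we quote in the proofs are the portmanteau and continuous mapping theorems.

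Several ingredients are borrowed. The quantile decomposition~\eqref{eq_decomp} is classical~\cite{Stute,Segers}, and~\eqref{eq_Cdot} is a variant of Lemma 4.3 in~\cite{Segers}. The mixture representation is the one behind the Koksma--Hlawka inequality~\cite{AD} and the formula of~\cite{RWZ}. Showing that the estimator restricted to the true support solves the unrestricted problem is the strategy of~\cite{KCO,FanLv,LW}.

Two points in the printed statement of~\cite{FP} need care. The estimator must be understood as a local minimizer, which is what the proof in~\cite{FP} constructs; for global minimizers the statement is false (Example~\ref{ex_global}). Also, the limit carries a minus sign, which has no effect when it is centered Gaussian (Remark~\ref{rem_sign}).

Section~\ref{sec_frame} sets up the model. Section~\ref{sec_asym} states the oracle property and compares it with the original. Appendix~\ref{app_rank} states our results on rank statistics, and Appendices~\ref{app_proof_rank} and~\ref{app_proof_oracle} contain the proofs.

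\section{The framework}\label{sec_frame}

Let $\XX_1,\ldots,\XX_n$ be random vectors in $\Rb^d$, $d\geq 2$, with a common law whose margins $F_1,\ldots,F_d$ are continuous. Independence is not assumed, so ties can occur. The vectors $\UU_i:=(F_k(X_{i,k}))_{k\leq d}$ have the copula $C$ as their c.d.f., and $\UU$ denotes a generic one. The pseudo-observations $\widehat\UU_i$ have components
$$\widehat U_{i,k}:=\frac{1}{n+1}\,\#\{j\leq n: X_{j,k}\leq X_{i,k}\}.$$
Almost surely, $U_{i,k}\in(0,1)$ and $X_{i,k}=F_k^-(U_{i,k})$ for all $i,k$, where $F_k^-$ is the quantile function. We discard the exceptional null set, so that the ranks can equally be computed from the $\UU_i$. Let $G_n$ and $\widehat C_n$ be the empirical c.d.f.s of the $\UU_i$ and of the $\widehat\UU_i$, each point having mass $1/n$, and set
$$\alpha_n:=\sqrt n\,(G_n-C),\qquad \widehat\Cb_n:=\sqrt n\,(\widehat C_n-C).$$

Let $\Theta\subset\Rb^p$, with $p$ fixed, and let $\ell:\Theta\times(0,1)^d\to\Rb$ be a loss. A penalty is a map $\pp$ with $\pp(\lambda,0)=0\leq\pp(\lambda,x)$ for $x\geq0$, such as the LASSO, the SCAD~\cite{FanLi} or the MCP~\cite{Zhang}. Its derivatives in $x$ are written $\partial_2\pp$ and $\partial^2_{2,2}\pp$. Given $\lambda_n>0$, the criterion is
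\begin{equation}\label{eq_crit}
Q_n(\theta):=L_n(\theta)+\sum_{k=1}^p\pp(\lambda_n,|\theta_k|),\qquad L_n(\theta):=\frac1n\sum_{i=1}^n\ell(\theta;\widehat\UU_i).
\end{equation}
The true parameter is $\theta_0$ and its support is $\Ac:=\{k:\theta_{0,k}\neq0\}$.

We write $|\cdot|$ for the maximum norm on $\Rb^d$ and $\|\cdot\|$ for the Euclidean and operator norms on $\Rb^p$. Inequalities between vectors, strict or not, hold in every coordinate. For $I\subset\{1,\ldots,d\}$, the vector $\uu_I:\vv_{-I}$ agrees with $\uu$ on $I$ and with $\vv$ elsewhere. In particular, $\1_{-k}:t$ has $t$ in position $k$ and ones elsewhere. The arrow $\wto$ denotes weak convergence in the sense of~\cite{vdVW}.

\section{Asymptotic properties}\label{sec_asym}

The first three assumptions concern the loss and the copula, and the fourth concerns the penalty. The conditions on the process $\alpha_n$ are in Appendix~\ref{app_rank}.

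\begin{assumption}\label{as_loss}
The point $\theta_0$ is interior to $\Theta$, and $\ell(\cdot;\uu)$ is three times differentiable for each $\uu$. We have $\Eb[\nabla_\theta\ell(\theta_0;\UU)]=0$, and $\Hb:=\Eb[\nabla^2_\theta\ell(\theta_0;\UU)]$ is positive definite.
\end{assumption}

\begin{assumption}\label{as_cop}
Each $\dot C_k:=\partial C/\partial u_k$ exists and is continuous on $V_k:=\{\uu\in[0,1]^d:0<u_k<1\}$. On $(0,1)^d$, the copula is twice continuously differentiable and, for some constant $K$ and all $j,k$,
$$\Big|\frac{\partial^2C(\uu)}{\partial u_j\partial u_k}\Big|\leq\frac{K}{u_k(1-u_k)}.$$
\end{assumption}

We put $\dot C_k:=0$ outside $V_k$, so that $0\leq\dot C_k\leq1$ everywhere. This choice does not affect the processes $\Cb$ and $\bar\Cb_n$ below, where $\dot C_k$ multiplies a factor that vanishes outside $V_k$.

\begin{assumption}\label{as_reg}
Let $\Fc_1$ and $\Fc_2$ consist of the first and second order partial $\theta$-derivatives of $\ell$ at $\theta_0$, seen as maps of $\uu$. Let $\Fc_3$ consist of the third order ones at all $\theta$ in some fixed neighborhood of $\theta_0$. The family $\Fc_1\cup\Fc_2\cup\Fc_3$ is $\omega$-admissible, as defined in Appendix~\ref{app_rank}.
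\end{assumption}

\begin{assumption}\label{as_pen}
The sequences $\lambda_n$,
$$a_n:=\max_{k\in\Ac}\big|\partial_2\pp(\lambda_n,|\theta_{0,k}|)\big|\quad\text{and}\quad b_n:=\max_{k\in\Ac}\big|\partial^2_{2,2}\pp(\lambda_n,|\theta_{0,k}|)\big|$$
tend to zero (with $\max\emptyset:=0$). For some constants $M$ and $\bar M$, the map $\partial^2_{2,2}\pp(\lambda_n,\cdot)$ is $M$-Lipschitz on $(\bar M\lambda_n,\infty)$.
\end{assumption}

In~\cite{FP}, $a_n$ and $b_n$ are defined without absolute values but are used as bounds on absolute values. For a nondecreasing penalty the two versions of the assumption are equivalent, because $0\leq\partial_2\pp(\lambda_n,x+t)\leq a_n+t\,\partial^2_{2,2}\pp(\lambda_n,x)+Mt^2/2$ for $x=|\theta_{0,k}|>\bar M\lambda_n$ and all $t>0$.

We begin with the rate of convergence.

\begin{theorem}\label{th_rate}
Let Assumptions~\ref{as_loss}--\ref{as_osc} hold with $0<\omega<\kappa_1$. There is a fixed closed ball $\Bc\subset\Theta$, centered at $\theta_0$ and of positive radius, with the following property. If $\widetilde\theta\in\Bc$ and $Q_n(\widetilde\theta)\leq Q_n(\theta_0)$ with probability tending to one, then
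$$\|\widetilde\theta-\theta_0\|=O_P(n^{-1/2}+a_n).$$
\end{theorem}

This covers any minimizer of $Q_n$ over $\Bc$ and any consistent sequence of global minimizers. The next result is the oracle property of~\cite{FP}, with a uniqueness statement added.

\begin{theorem}\label{th_oracle}
Keep the assumptions of Theorem~\ref{th_rate}. Suppose also that $\sqrt n\lambda_n\to\infty$, $a_n=o(\lambda_n)$ and
\begin{equation}\label{eq_slope}
\liminf_{n\to\infty}\,\liminf_{x\to0^+}\,\lambda_n^{-1}\partial_2\pp(\lambda_n,x)>0.
\end{equation}
Then there is an estimator $\widehat\theta$ which is a strict local minimizer of $Q_n$ with probability tending to one, satisfies $\|\widehat\theta-\theta_0\|=O_P(n^{-1/2}+a_n)$, and has the following properties.
\begin{itemize}
\item[(i)] Support recovery: $\Pb\big(\{k:\widehat\theta_k\neq0\}=\Ac\big)\to1$.
\item[(ii)] Limiting law: suppose that Assumption~\ref{as_wc} holds, that Assumption~\ref{as_lim} holds for $\Fc_1$, and that $\sqrt n\,a_n^2\to0$, as is the case when $\sqrt n\lambda_n^2\to0$. Then
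$$\sqrt n\,[\Hb_{\Ac\Ac}+\mathbf B_n]\Big\{(\widehat\theta-\theta_0)_\Ac+[\Hb_{\Ac\Ac}+\mathbf B_n]^{-1}\mathbf A_n\Big\}\wto-\WW.$$
Here $\mathbf A_n:=[\partial_2\pp(\lambda_n,|\theta_{0,k}|)\operatorname{sgn}\theta_{0,k}]_{k\in\Ac}$, $\mathbf B_n:=\operatorname{diag}[\partial^2_{2,2}\pp(\lambda_n,|\theta_{0,k}|)]_{k\in\Ac}$, and, for $j\in\Ac$,
$$W_j:=\sum_{\emptyset\neq I\subset\{1,\ldots,d\}}(-1)^{|I|}\int_{(0,1)^{|I|}}\Cb(\uu_I:\1_{-I})\,\partial_{\theta_j}\ell(\theta_0;d\uu_I:\1_{-I}),$$
with $\Cb(\uu):=\alpha_C(\uu)-\sum_{k=1}^d\dot C_k(\uu)\,\alpha_C(\1_{-k}:u_k)$.
\item[(iii)] Uniqueness: let $\delta_n>0$ be any sequence such that
\begin{equation}\label{eq_delta}
\liminf_{n\to\infty}\,\inf_{0<x\leq\delta_n}\lambda_n^{-1}\partial_2\pp(\lambda_n,x)>0.
\end{equation}
With probability tending to one, $\widehat\theta$ is the only local minimizer of $Q_n$ in
$$\Nc_n:=\{\theta\in\Bc:|\theta_k|\leq\delta_n\text{ for all }k\notin\Ac\}.$$
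\end{itemize}
\end{theorem}

Both theorems are proved in Appendix~\ref{app_proof_oracle}. The hypotheses of Theorem 3.2 in~\cite{FP} imply ours. Assumptions~\ref{as_loss}--\ref{as_pen} follow from their Assumptions 0--4 and their condition $\lambda_n\to0$. Assumptions~\ref{as_osc}, \ref{as_wc} and~\ref{as_lim} are their Assumptions 10, 12 and 13. They require $\omega<\kappa_1/\{2(1-\kappa_1)\}$, and this bound is at most $\kappa_1$. Their Assumption 11, on weighted marginal empirical and quantile processes, is not needed, nor are the two further restrictions it places on $\omega$.

Part (iii) transfers (i) and (ii) to the other estimators considered in~\cite{FP}. The sparsity argument there uses~\eqref{eq_delta} with $\delta_n$ any constant multiple of $n^{-1/2}\ln\ln n+a_n$, a sequence assumed to be $o(\lambda_n)$. This is legitimate for SCAD and MCP, for which $\delta_n$ may be taken proportional to $\lambda_n$. Whenever it is legitimate, every sequence of local minimizers converging at that rate equals $\widehat\theta$ with probability tending to one. By Theorem~\ref{th_rate}, so does every consistent sequence of global minimizers. Under~\eqref{eq_slope} alone, global minimizers can fail to recover the support.

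\begin{example}\label{ex_global}
Let $\varphi(\uu):=(2u_1-1)(2u_2-1)$ and consider the copula densities $1+9\theta\varphi$, $|\theta|\leq1/9$. Take i.i.d.\ data with $\theta_0=0$, and
$$\ell(\theta;\uu)=\tfrac12\{\theta-\varphi(\uu)\}^2,\qquad \pp(\lambda,x)=\lambda^3(1-e^{-x/\lambda^2}),\qquad\lambda_n=n^{-2/5}.$$
All hypotheses of Theorem 3.2 in~\cite{FP} hold. Indeed, the copula and the loss are polynomials, the limit in~\eqref{eq_slope} is one, and the third derivative of $\pp(\lambda,\cdot)$ is at most $\lambda^{-3}e^{-1/\lambda}\leq2$ on $(\lambda,\infty)$. Spearman's statistic $\bar\varphi:=n^{-1}\sum_i\varphi(\widehat\UU_i)$ satisfies $\sqrt n\,\bar\varphi\wto N(0,1/9)$. Hence, with probability tending to one,
$$Q_n(\bar\varphi)-Q_n(0)\leq-\bar\varphi^2/2+n^{-6/5}<0,$$
and every global minimizer is non-zero. Appending an independent second pair of variables with parameter $1/18$, and adding the two losses, gives an example with $\Ac\neq\emptyset$.
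\end{example}

\begin{remark}\label{rem_sign}
The limit is written $\WW$ in~\cite{FP}, whose Theorem A.1 treats it as centered Gaussian. If $\alpha_C$ is centered Gaussian, then so is $\WW$, and $-\WW$ has the same law. For a general $\alpha_C$, part (ii) shows that the sign can be dropped exactly when the law of $\WW$ is symmetric.
\end{remark}

\section{Conclusion}

The oracle property with pseudo-observations needs two probabilistic facts: the H\"older constant of $\alpha_n$ above the scale $1/n$ is bounded in probability, and $\alpha_n$ converges weakly. The passage from the observations to their ranks is deterministic. We have not revisited the extensions in~\cite{FP} to conditional copulas and to a diverging number of parameters.

\appendix

\section{Multivariate rank statistics and the empirical copula process}\label{app_rank}

Let $\rho(t):=\min(t,1-t)$. For $\uu\in[0,1]^d$ with ordered coordinates $u_{(1)}\leq u_{(2)}\leq\cdots$, set
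$$g(\uu):=\min(u_{(1)},1-u_{(2)}),\qquad g_n:=g\vee\frac1{2n}.$$
Then $g^\omega$ is the weight of~\cite{BBV,FP}. Let $\dd_n$ be the vector whose coordinates all equal $1-\frac1{2n}$, and let $B_{n,I}:=(\frac1{2n},1-\frac1{2n}]^I$.

Suppose that $f$ is right-continuous and of bounded Hardy--Krause variation on $[\frac1{2n},1-\frac1{2n}]^d$. For $I\neq\emptyset$, the symbol $f(d\uu_I:\dd_{n,-I})$ denotes the finite signed measure on $B_{n,I}$ that gives each box $(\xx_I,\yy_I]$ the rectangular increment of $\uu_I\mapsto f(\uu_I:\dd_{n,-I})$ over that box; see Theorem 3 in~\cite{AD}.

\begin{definition}
A family $\Fc$ of maps $(0,1)^d\to\Rb$ is \emph{$\omega$-admissible} if its members are right-continuous and of bounded Hardy--Krause variation on every cube $[a,b]^d\subset(0,1)^d$, and if
\begin{gather}
K_\Fc:=\sup_{f\in\Fc}\,\sup_{\uu}\,|f(\uu)|\min_k\rho(u_k)^\omega<\infty,\label{eq_growth}\\
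\sup_{f\in\Fc}\int_{B_{n,I}}g(\uu_I:\dd_{n,-I})^\omega\,|f(d\uu_I:\dd_{n,-I})|=O(1)\quad\text{for every }I\neq\emptyset.\label{eq_var}
\end{gather}
\end{definition}

Every $g_\omega$-regular family in the sense of~\cite{FP} is $\omega$-admissible. Their definition also constrains the lower faces of the box, which play no role here.

\begin{assumption}\label{as_osc}
For some $\kappa_1\in(0,1/2]$, every $\mu\in(0,\kappa_1)$ and every sequence $\eta_n\to0$,
$$\sup_{|\uu-\vv|<\eta_n}\frac{|\alpha_n(\uu)-\alpha_n(\vv)|}{|\uu-\vv|^\mu\vee n^{-\mu}}=o_P(1).$$
\end{assumption}

\begin{assumption}\label{as_wc}
In $\ell^\infty([0,1]^d)$, $\alpha_n\wto\alpha_C$ for a process $\alpha_C$ with continuous paths.
\end{assumption}

Both hold for stationary geometrically $\alpha$-mixing sequences, with $\kappa_1=1/2$ and $\alpha_C$ centered Gaussian (\cite{BBV}, Proposition 4.4 and Theorem 2.2).

\begin{assumption}\label{as_lim}
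For every $I\neq\emptyset$ and every continuous $h:[0,1]^d\to\Rb$, the integrals
$$\int_{B_{n,I}}h(\uu_I:\1_{-I})\,g(\uu_I:\dd_{n,-I})^\omega\,f(d\uu_I:\dd_{n,-I})$$
converge as $n\to\infty$, uniformly in $f\in\Fc$.
\end{assumption}

Uniformity is automatic for a finite family such as $\Fc_1$. As in~\cite{FP}, the limit is written $\int_{(0,1)^{|I|}}(hg^\omega)(\uu_I:\1_{-I})\,f(d\uu_I:\1_{-I})$. The integrals that define $\WW$ correspond to $h=\Cb/g^\omega$, with $0/0:=0$; we prove below that this map is continuous. For $I=\{1,\ldots,d\}$, the limit is the ordinary Lebesgue--Stieltjes integral, by~\eqref{eq_var} and dominated convergence.

It is convenient to work with the left-continuous version of $\widehat\Cb_n$. This process and its linearization are
$$\Zb_n(\uu):=\sqrt n\Big\{\frac1n\sum_{i=1}^n\1(\widehat\UU_i<\uu)-C(\uu)\Big\},\qquad\bar\Cb_n(\uu):=\alpha_n(\uu)-\sum_{k=1}^d\dot C_k(\uu)\,\alpha_n(\1_{-k}:u_k).$$
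For $h:[0,1]^d\to\Rb$, define the H\"older constant above the scale $1/n$ by
$$[h]_{n,\mu}:=\sup_{\uu,\vv}\frac{|h(\uu)-h(\vv)|}{(|\uu-\vv|+1/n)^\mu}.$$

\begin{theorem}\label{th_holder}
Let Assumption~\ref{as_cop} hold, let $n\geq2$ and $\mu\in(0,1/2]$, and put $\xi_n:=[\alpha_n]_{n,\mu}$. There is a constant $c$, depending only on $d$ and $K$, such that for every sample $\UU_1,\ldots,\UU_n$ in $(0,1)^d$:
\begin{itemize}
\item[(a)] $[\Zb_n]_{n,\mu}\leq c\,\xi_n$;
\item[(b)] $|\Zb_n|\leq c\,\xi_n\,g_n^\mu$ on $[0,1]^d$;
\item[(c)] $\|\Zb_n-\bar\Cb_n\|_\infty\leq c\,\xi_n\,(\xi_nn^{-1/2}+n^{-1})^\mu$.
\end{itemize}
\end{theorem}

The next result corresponds to Corollary A.2 and Theorem A.1(ii)--(iii) of~\cite{FP}.

\begin{theorem}\label{th_rank}
Let Assumptions~\ref{as_cop} and~\ref{as_osc} hold, and let $\Fc$ be $\omega$-admissible with $0<\omega<\kappa_1$.
\begin{itemize}
\item[(i)] We have $\sup_{f\in\Fc}\big|\int f\,d\widehat\Cb_n\big|=O_P(1)$.
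\item[(ii)] If Assumptions~\ref{as_wc} and~\ref{as_lim} also hold, then $f\mapsto\int f\,d\widehat\Cb_n$ converges weakly in $\ell^\infty(\Fc)$ to
$$W(f):=\sum_{I\neq\emptyset}(-1)^{|I|}\int_{(0,1)^{|I|}}\Cb(\uu_I:\1_{-I})\,f(d\uu_I:\1_{-I}).$$
This limit is centered Gaussian whenever $\alpha_C$ is.
\end{itemize}
\end{theorem}

\section{Proofs of Theorems~\ref{th_holder} and~\ref{th_rank}}\label{app_proof_rank}

\subsection{Proof of Theorem~\ref{th_holder}}

Write $\xi:=\xi_n$, and let $\lesssim$ hide factors that depend only on $d$ and $K$. Denote the margins by $\alpha_{n,k}(t):=\alpha_n(\1_{-k}:t)$ and $\Zb_{n,k}(t):=\Zb_n(\1_{-k}:t)$.

\medskip
\noindent\emph{Step 1: the margins.} For $t\in[0,1]$,
\begin{equation}\label{eq_margins}
|\alpha_{n,k}(t)|\leq\xi\,\{\rho(t)^\mu+n^{-\mu}\},\qquad|\Zb_{n,k}(t)|\leq\xi\,n^{-\mu}.
\end{equation}
The first bound holds because $\alpha_{n,k}(0)=\alpha_{n,k}(1)=0$. For the second, let $\tau\geq1$ be the largest number of equal values among $U_{1,k},\ldots,U_{n,k}$. Then $\alpha_{n,k}$ has a jump of size $\tau/\sqrt n$, so $\tau/\sqrt n\leq\xi n^{-\mu}$. The $j$-th smallest rank lies in $[j,j+\tau-1]$. Hence $N:=\#\{i:\widehat U_{i,k}<t\}$ satisfies $N\leq(n+1)t$, and also $(n+1)t\leq N+\tau$ if $N<n$. In all cases $|N-nt|\leq\tau$, which gives the second bound.

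Let $q_k(t)$ be the largest $U_{i,k}$ for which $\widehat U_{i,k}<t$, and zero if there is none. Then $\widehat U_{i,k}<t$ if and only if $U_{i,k}\leq q_k(t)$. With $\qq(\uu):=(q_k(u_k))_{k\leq d}$, this yields
\begin{equation}\label{eq_decomp}
\begin{split}
\Zb_n(\uu)&=\alpha_n(\qq(\uu))+\sqrt n\,\{C(\qq(\uu))-C(\uu)\},\\
\Zb_{n,k}(t)&=\alpha_{n,k}(q_k(t))+\sqrt n\,\{q_k(t)-t\}.
\end{split}
\end{equation}

\medskip
\noindent\emph{Step 2: a map of two arguments.} For $\uu,\vv\in[0,1]^d$, put $\xx_s:=(1-s)\uu+s\vv$ and
$$\Psi(\uu,\vv):=\alpha_n(\vv)-\sum_{k=1}^d\alpha_{n,k}(v_k)\int_0^1\dot C_k(\xx_s)\,ds.$$
If $u_k\neq v_k$, then $\xx_s\in V_k$ for $0<s<1$. Therefore $C(\vv)-C(\uu)=\sum_k(v_k-u_k)\int_0^1\dot C_k(\xx_s)\,ds$. Taking $\vv=\qq(\uu)$ and using~\eqref{eq_decomp} and~\eqref{eq_margins}, we obtain
\begin{equation}\label{eq_ZPsi}
|\Zb_n(\uu)-\Psi(\uu,\qq(\uu))|\leq d\,\xi\,n^{-\mu},\qquad\text{while}\qquad\bar\Cb_n(\uu)=\Psi(\uu,\uu).
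\end{equation}
We claim that
\begin{equation}\label{eq_Psi}
|\Psi(\uu,\vv)-\Psi(\uu',\vv')|\lesssim\xi\,\Delta^\mu,\qquad\Delta:=|\uu-\uu'|+|\vv-\vv'|+1/n.
\end{equation}

First, for all $\xx,\yy\in[0,1]^d$,
\begin{equation}\label{eq_Cdot}
\rho(x_k)\,|\dot C_k(\xx)-\dot C_k(\yy)|\lesssim|\xx-\yy|.
\end{equation}
This is clear if $|\xx-\yy|\geq\rho(x_k)/2$. Otherwise, every $\ww$ on the segment $[\xx,\yy]$ satisfies $w_k(1-w_k)\geq\rho(x_k)/4$. The mean value theorem and Assumption~\ref{as_cop} then give~\eqref{eq_Cdot} in the open cube, and the continuity of $\dot C_k$ extends it to $V_k$. Since $|\dot C_k(\xx)-\dot C_k(\yy)|\leq1$, it follows that $\rho(x_k)^\mu|\dot C_k(\xx)-\dot C_k(\yy)|\lesssim|\xx-\yy|^\mu$.

Next, $\rho$ is concave and nonnegative, so $\rho(v_k)\leq\rho(x_{s,k})/s$. With $\xx'_s:=(1-s)\uu'+s\vv'$, the first bound in~\eqref{eq_margins} thus gives
$$|\alpha_{n,k}(v_k)|\,|\dot C_k(\xx_s)-\dot C_k(\xx_s')|\lesssim\xi\,\{s^{-\mu}|\xx_s-\xx'_s|^\mu+n^{-\mu}\}\lesssim\xi\,s^{-\mu}\Delta^\mu.$$
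Finally, $\int_0^1s^{-\mu}ds\leq2$, and the increments of $\alpha_n$ and $\alpha_{n,k}$ between $\vv$ and $\vv'$ are at most $\xi\Delta^\mu$ in absolute value. This proves~\eqref{eq_Psi}.

\medskip
\noindent\emph{Step 3: conclusion.} Given $\uu$ and $\uu'$, set $r:=|\uu-\uu'|+1/n$ and $R:=|\qq(\uu)-\qq(\uu')|+1/n$. If $R\leq2r$, then~\eqref{eq_ZPsi} and~\eqref{eq_Psi} give $|\Zb_n(\uu)-\Zb_n(\uu')|\lesssim\xi r^\mu$.

Suppose that $R>2r$. By~\eqref{eq_decomp} and~\eqref{eq_margins}, $R\leq r+3\xi n^{-1/2}R^\mu$. Hence $\sqrt n\,R^{1-\mu}\leq6\xi$, and so $\sqrt n\,r\leq6\xi r^\mu$. An increment of a c.d.f.\ is bounded by the sum of the absolute increments of its margins. Applying this to both terms of $\Zb_n$ and using~\eqref{eq_margins}, we get
$$|\Zb_n(\uu)-\Zb_n(\uu')|\leq2d\sqrt n\,r+2d\,\xi n^{-\mu}\lesssim\xi r^\mu.$$
This proves (a).

For (b), replace the smallest coordinate of $\uu$ by zero if $g(\uu)=u_{(1)}$. Otherwise, replace all the other coordinates by one. The resulting point $\zz$ satisfies $|\uu-\zz|=g(\uu)$. In the first case $\Zb_n(\zz)=0$, and in the second $|\Zb_n(\zz)|\leq\xi n^{-\mu}$ by~\eqref{eq_margins}. Now apply (a) and $g+1/n\leq3g_n$.

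For (c), note that $|\qq(\uu)-\uu|\leq3\xi n^{-1/2}$ by~\eqref{eq_decomp} and~\eqref{eq_margins}, and apply~\eqref{eq_ZPsi} and~\eqref{eq_Psi}. \qed

\subsection{Proof of Theorem~\ref{th_rank}}

Fix $\mu\in(\omega,\kappa_1)$. Let $k_n\to\infty$ be integers, and cut each segment $[\uu,\vv]$ into $k_n$ equal pieces. Assumption~\ref{as_osc} with $\eta_n=2/k_n$ gives $\xi_n/k_n=o_P(1)$. Since $k_n$ may diverge arbitrarily slowly, $\xi_n=O_P(1)$.

\medskip
\noindent\emph{Point (i).} Let $\pi_n$ be the coordinatewise projection onto $[\frac1{2n},1-\frac1{2n}]^d$. It fixes every $\widehat\UU_i$, and it does not decrease $\min_k\rho(u_k)$. By~\eqref{eq_growth} and the uniformity of the margins of $\UU$,
\begin{equation}\label{eq_clamp}
\Eb|f(\UU)-f(\pi_n\UU)|\leq4dK_\Fc\int_0^{1/(2n)}t^{-\omega}\,dt=O(n^{\omega-1}).
\end{equation}

Define a finite signed measure $m_{n,f}$ on $[0,1]^d$ by
$$\int h\,dm_{n,f}:=\sum_{I\neq\emptyset}(-1)^{|I|}\int_{B_{n,I}}h(\uu_I:\1_{-I})\,f(d\uu_I:\dd_{n,-I}).$$
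Then
\begin{equation}\label{eq_mixture}
f(\pi_n\xx)=f(\dd_n)+\int\1(\xx<\uu)\,m_{n,f}(d\uu),\qquad\xx\in(0,1)^d.
\end{equation}
Indeed, let $E_k$ be the operator that sets the $k$-th argument of a map to $1-\frac1{2n}$. Expand $\mathrm{Id}=\prod_k\{E_k-(E_k-\mathrm{Id})\}$ and apply it to $f$ at $\yy=\pi_n\xx$. The term indexed by $I\neq\emptyset$ is $(-1)^{|I|}$ times the mass of $(\yy_I,\dd_{n,I}]$ under $f(d\uu_I:\dd_{n,-I})$. For $\uu_I\in B_{n,I}$, the conditions $\yy_I<\uu_I$ and $\xx<(\uu_I:\1_{-I})$ are equivalent, which proves~\eqref{eq_mixture}.

Integrate~\eqref{eq_mixture} against $\widehat\Cb_n$, whose total mass is zero. Fubini's theorem and~\eqref{eq_clamp} give, uniformly in $f\in\Fc$,
\begin{equation}\label{eq_fubini}
\int f\,d\widehat\Cb_n=\int\Zb_n\,dm_{n,f}+O(n^{\omega-1/2})=\Lambda_n(Y_n)(f)+o(1),
\end{equation}
where $Y_n:=\Zb_n/g_n^\omega$ and $\Lambda_n(h)(f):=\int h\,g_n^\omega\,dm_{n,f}$ for bounded Borel $h$.

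On $B_{n,I}$ we have $g_n(\uu_I:\1_{-I})=g(\uu_I:\dd_{n,-I})$. Indeed, both sides equal $\frac1{2n}$ if $|I|=1$. If $|I|\geq2$, the two vectors have the same two smallest coordinates, and $g\geq\frac1{2n}$ at both. Thus~\eqref{eq_var} shows that the linear maps $\Lambda_n$, with values in $\ell^\infty(\Fc)$, have norm $O(1)$. Theorem~\ref{th_holder}(b) gives $\|Y_n\|_\infty\leq c\,\xi_n$, and (i) follows.

\medskip
\noindent\emph{Point (ii).} The process $\bar\Cb_n$ is the image of $\alpha_n$ under a fixed bounded linear map. Theorem~\ref{th_holder}(c) therefore gives $\Zb_n\wto\Cb$. The paths of $\Cb$ are continuous, because $\dot C_k$ is bounded and is continuous on $V_k$, while $\alpha_C(\1_{-k}:u_k)$ vanishes outside $V_k$.

For $A,\eps>0$, the set $\{h:|h|\leq A(g\vee\eps)^\mu\}$ is closed in $\ell^\infty([0,1]^d)$. It contains $\Zb_n$ when $c\,\xi_n\leq A$ and $2n\eps\geq1$. By the portmanteau theorem, it contains $\Cb$ with probability at least $\limsup_n\Pb(c\,\xi_n\leq A)$. Letting $\eps\downarrow0$ and then $A\uparrow\infty$ shows that $|\Cb|\leq\xi_\infty g^\mu$ for an almost surely finite $\xi_\infty$. In particular, $Y:=\Cb/g^\omega$ has continuous paths.

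For fixed $\eps>0$, we have $\Zb_n/(g\vee\eps)^\omega\wto\Cb/(g\vee\eps)^\omega$. When $2n\eps\geq1$, these two processes differ from $Y_n$ and $Y$ only on $\{g<\eps\}$, and by at most $c\,\xi_n\eps^{\mu-\omega}$ and $\xi_\infty\eps^{\mu-\omega}$ respectively. So, for every $1$-Lipschitz map $\phi:\ell^\infty([0,1]^d)\to[0,1]$,
$$\limsup_n|\Eb^*\phi(Y_n)-\Eb\phi(Y)|\leq\limsup_n\Eb[1\wedge c\,\xi_n\eps^{\mu-\omega}]+\Eb[1\wedge\xi_\infty\eps^{\mu-\omega}],$$
where $\Eb^*$ is outer expectation. The right-hand side tends to zero with $\eps$. Hence $Y_n\wto Y$.

By Assumption~\ref{as_lim}, $\Lambda_n(h)$ has a limit $\Lambda(h)$ in $\ell^\infty(\Fc)$ for each continuous $h$. As the norms of the $\Lambda_n$ are bounded, $\Lambda_n(h_n)\to\Lambda(h)$ whenever Borel maps $h_n$ converge uniformly to a continuous $h$. The extended continuous mapping theorem (\cite{vdVW}, Theorem 1.11.1) states that this property and $Y_n\wto Y$, with $Y$ a Borel element of the separable space of continuous maps, imply $\Lambda_n(Y_n)\wto\Lambda(Y)$. By definition $\Lambda(Y)=W$, so~\eqref{eq_fubini} gives the convergence. If $\alpha_C$ is centered Gaussian, then so are $Y$ and its image under the bounded linear map $\Lambda$. \qed

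\begin{remark}
The linear representation in Theorem A.1(i) of~\cite{FP} also follows, although we do not need it. The process $\bar\Cb_n$ vanishes at the points $\zz$ of Step 3, so $|\bar\Cb_n|\lesssim\xi_ng_n^\mu$ by~\eqref{eq_Psi}. Theorem~\ref{th_holder} then gives
$$|\Zb_n-\bar\Cb_n|\leq O_P(1)\min(g_n^\mu,n^{-\mu/2})\leq O_P(n^{-(\mu-\omega)/2})\,g_n^\omega.$$
Hence $\Zb_n$ can be replaced by $\bar\Cb_n$ in~\eqref{eq_fubini}, with an error that is $o_P(1)$ uniformly in $f$.
\end{remark}

\section{Additional proofs}\label{app_proof_oracle}

\subsection{Proof of Theorem~\ref{th_rate}}

Set $\nu_n:=n^{-1/2}+a_n$, and consider the smooth part of the criterion,
$$S_n(\theta):=L_n(\theta)+\sum_{k\in\Ac}\pp(\lambda_n,|\theta_k|).$$
We have $S_n\leq Q_n$, with equality when $\theta_{\Ac^c}=0$. Theorem~\ref{th_rank}(i) and Assumption~\ref{as_loss} give $\nabla L_n(\theta_0)=O_P(n^{-1/2})$ and $\nabla^2L_n(\theta_0)=\Hb+O_P(n^{-1/2})$. Padding $\mathbf A_n$ and $\mathbf B_n$ with zeros, we get
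\begin{equation}\label{eq_at0}
\nabla S_n(\theta_0)=\nabla L_n(\theta_0)+\mathbf A_n=O_P(\nu_n),\qquad\nabla^2S_n(\theta_0)=\Hb+\mathbf B_n+O_P(n^{-1/2}).
\end{equation}

By~\eqref{eq_growth}, $\sup_{f\in\Fc_3}\Eb|f(\UU)|<\infty$. Theorem~\ref{th_rank}(i) therefore bounds the third derivatives of $L_n$ near $\theta_0$ by a fixed constant, with probability tending to one. Moreover, for $\theta$ near $\theta_0$, $k\in\Ac$ and $n$ large, $\theta_k$ has the sign of $\theta_{0,k}$ and $|\theta_k|\geq|\theta_{0,k}|/2>\bar M\lambda_n$. So there is a constant $M'$ such that, with probability tending to one, $\nabla^2S_n$ is $M'$-Lipschitz on a fixed neighborhood of $\theta_0$.

Let $3\gamma$ be the smallest eigenvalue of $\Hb$. Choose $\Bc$ inside that neighborhood, with radius at most $\gamma/M'$. Since $b_n\to0$, there are events $\Omega_n$ with $\Pb(\Omega_n)\to1$ on which, for all $\theta\in\Bc$,
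\begin{equation}\label{eq_convex}
\nabla^2S_n(\theta)\succeq\gamma I_p,\qquad\|\nabla S_n(\theta)-\nabla S_n(\theta_0)-\nabla^2S_n(\theta_0)(\theta-\theta_0)\|\leq M'\|\theta-\theta_0\|^2.
\end{equation}
On $\Omega_n$, if $\theta\in\Bc$ and $Q_n(\theta)\leq Q_n(\theta_0)$, then
$$0\geq S_n(\theta)-S_n(\theta_0)\geq\nabla S_n(\theta_0)^\top(\theta-\theta_0)+\frac\gamma2\|\theta-\theta_0\|^2.$$
Hence $\|\theta-\theta_0\|\leq2\|\nabla S_n(\theta_0)\|/\gamma=O_P(\nu_n)$. \qed

\subsection{Proof of Theorem~\ref{th_oracle}}

On $\Omega_n$, let $\widehat\theta$ be the unique minimizer of the strictly convex map $S_n$ over $\{\theta\in\Bc:\theta_{\Ac^c}=0\}$. Elsewhere, set $\widehat\theta:=\theta_0$. Since $Q_n(\widehat\theta)\leq Q_n(\theta_0)$, Theorem~\ref{th_rate} gives $\|\widehat\theta-\theta_0\|=O_P(\nu_n)$. With probability tending to one, $\widehat\theta$ is therefore interior to $\Bc$ and $\nabla_{\theta_\Ac}S_n(\widehat\theta)=0$.

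\medskip
\noindent\emph{Point (i).} This holds by construction, because no coordinate in $\Ac$ vanishes on $\Bc$.

\medskip
\noindent\emph{Point (ii).} The rows of~\eqref{eq_at0} and~\eqref{eq_convex} indexed by $\Ac$ give
$$\sqrt n\,\big\{[\Hb_{\Ac\Ac}+\mathbf B_n](\widehat\theta-\theta_0)_\Ac+\mathbf A_n\big\}=-\sqrt n\,\nabla_{\theta_\Ac}L_n(\theta_0)+O_P(\nu_n+\sqrt n\,\nu_n^2).$$
The remainder is $o_P(1)$ because $\sqrt n\,a_n^2\to0$. By Assumption~\ref{as_loss} and Theorem~\ref{th_rank}(ii),
$$\sqrt n\,\nabla_{\theta_\Ac}L_n(\theta_0)=\int\nabla_{\theta_\Ac}\ell(\theta_0;\cdot)\,d\widehat\Cb_n\wto\WW.$$

\medskip
\noindent\emph{Point (iii) and local minimality.} Condition~\eqref{eq_slope} says that some sequence $(\delta_n)$ satisfies~\eqref{eq_delta}; take any such sequence. By~\eqref{eq_at0} and~\eqref{eq_convex}, $\|\nabla S_n(\widehat\theta)\|=O_P(\nu_n)=o_P(\lambda_n)$. So, with probability tending to one, $\partial_2\pp(\lambda_n,x)\geq\|\nabla S_n(\widehat\theta)\|$ for all $x\in(0,\delta_n]$.

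Work on the intersection of the events above. Take $\theta\in\Nc_n\setminus\{\widehat\theta\}$ and put $\theta^t:=\widehat\theta+t(\theta-\widehat\theta)$. For $0<t\leq1$, the convexity bound in~\eqref{eq_convex} and $\nabla_{\theta_\Ac}S_n(\widehat\theta)=0$ give
$$\frac{d}{dt}Q_n(\theta^t)\geq\gamma t\,\|\theta-\widehat\theta\|^2+\sum_{k\notin\Ac,\ \theta_k\neq0}|\theta_k|\,\big\{\partial_2\pp(\lambda_n,t|\theta_k|)-|\partial_{\theta_k}S_n(\widehat\theta)|\big\}>0.$$
Thus $\theta$ is not a local minimizer, and
$$Q_n(\theta)>\lim_{t\downarrow0}Q_n(\theta^t)\geq\lim_{t\downarrow0}S_n(\theta^t)=Q_n(\widehat\theta).$$
Since $\Nc_n$ is a neighborhood of $\widehat\theta$, this point is a strict local minimizer of $Q_n$, and the only local minimizer in $\Nc_n$. \qed

\end{document}
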